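# Sharp bandwidth thresholds for graph Laplacians in infinite dimensional spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Gaussian kernel graph on a random sample from an infinite dimensional Hilbert space. The sampling distribution has a continuous density, bounded above and below, with respect to a Gaussian measure, and the bandwidth tends to zero with the sample size. We find two sharp thresholds for the bandwidth, both determined by small ball probabilities. Above the first, the normalized graph Dirichlet energy is compact and Γ-converges to a Gaussian Sobolev energy, and below it the energy collapses. This gives the limit of Laplace learning at every label rate. Above the second threshold, the spectrum of the normalized graph Laplacian converges to that of an Ornstein–Uhlenbeck type operator, whose invariant measure is singular to the sampling distribution. Below it, every fixed eigenvalue tends to zero. For Brownian motion, the two critical bandwidths are explicit multiples of $(\log n)^{-1}$ and $(\log n)^{-1/3}$.

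*Keywords:* Functional data, Γ-convergence, Gaussian measure, Graph Laplacian, Laplace learning, Small ball probability, Spectral clustering

## 1 Introduction

Suppose that $X_1,\dots,X_n$ are independent observations from a distribution $\mu$ on a Hilbert space, and that $X_i$ and $X_j$ are joined by an edge of weight $\exp(-|X_i-X_j|^2/\varepsilon^2)$. Laplace learning (Zhu et al., 2003) extends labels from some vertices to the others by minimizing a Dirichlet energy on this graph. Spectral clustering and diffusion maps (von Luxburg et al., 2008; Coifman and Lafon, 2006) use the eigenvectors of its Laplacian. We ask what these methods converge to when $n\to\infty$ and $\varepsilon=\varepsilon_n\to0$.

For a positive density on a bounded domain in $\mathbb R^d$, $d\ge3$, García Trillos and Slepčev (2016, 2018) proved Γ-convergence of graph energies and convergence of spectra when $\varepsilon_n\gg(\log n/n)^{1/d}$. Calder et al. (2023) showed that Laplace learning is well posed when the fraction of labelled points is much larger than $\varepsilon_n^2$, and degenerate when it is much smaller. These arguments rely on the dimension being finite.

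Several recent papers go beyond Euclidean domains. Antony Oliver et al. (2025) studied Laplace learning in Wasserstein space under a manifold hypothesis, and Bungert and Slepčev (2025) treated unions of manifolds. Divol (2026) compared empirical and population spectra on metric spaces. He assumed doubling and Poincaré conditions, and a uniform lower bound on the mass of balls of radius $\varepsilon$. No such lower bound holds for a Gaussian measure. Already for Gaussian data in low dimensions, Berry and Harlim (2016) observed that outlying points spoil the spectrum of a fixed bandwidth kernel.

The closest work is Zhong et al. (2026), who introduced a normalized graph energy for Gaussian data in a Hilbert space. For a fixed twice differentiable function, they computed its limit when first $n\to\infty$ and then $\varepsilon\to0$. With the original norm, their theorem requires the square roots of the covariance eigenvalues to be summable, which excludes Brownian motion. A pointwise iterated limit does not say how $\varepsilon$ may depend on $n$, and it gives no information on minimizers or eigenvectors.

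We settle these questions for every infinite dimensional Gaussian measure on a Hilbert space, and for a class of non-Gaussian measures. We prove compactness and Γ-convergence of the energy of Zhong et al. (2026), find the limit of the learned labels, and prove spectral convergence of the usual normalized Laplacian. The bandwidth conditions for the energy and for the spectrum are each sharp, including their constants.

The proofs work at bandwidths where the sampling error is of smaller order than the smoothing error. Chowdhury and Chaudhuri (2020) established this imbalance for kernel regression with infinite dimensional covariates. Here the sampling error is smaller than every power of $\varepsilon_n$, which lets us replace transport maps by operator norm estimates. The comparison of a kernel matrix with an integral operator through covariance operators is taken from Rosasco et al. (2010). The Hermite diagonalization of Gaussian kernels is classical; see Taghvaei et al. (2020) for diffusion maps in finite dimensions.

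Section 2 introduces the energies, and Section 3 relates the vertex degrees to small ball probabilities. The results on energies and Laplace learning are in Section 4, and those on the spectrum are in Section 5. Section 6 has some concluding remarks, and all proofs are given in Section 7.

## 2 Graph energies

Let $\mathcal H$ be an infinite dimensional separable real Hilbert space with norm $|\cdot|$. Let $C$ be an injective positive trace class operator with eigenvalues $\lambda_1\ge\lambda_2\ge\dots>0$ and orthonormal eigenbasis $\{e_k\}$. Write $x_k=\langle x,e_k\rangle$, $\gamma=N(0,C)$ and $\gamma'=N(0,C/2)$. We use the parameter $t=2/\varepsilon^2$ in place of the bandwidth, and we assume the following throughout.

- **A(i)** The observations are i.i.d. with law $\mu=p\gamma$, where $p$ is continuous and $b^{-1}\le p\le b$ for some $b\ge1$.
- **A(ii)** The sequence $t=t_n$ is deterministic and $t_n\to\infty$.

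Define
$$K(x,y)=e^{-t|x-y|^2/2},\qquad K_{ij}=K(X_i,X_j),\qquad D_i=\sum_{j=1}^nK_{ij},\qquad P_{ij}=\frac{K_{ij}}{D_i}.$$
The graph energy of $u\in\mathbb R^n$ is
$$\mathcal E_n(u)=\frac tn\sum_{i,j=1}^nP_{ij}(u_i-u_j)^2 .$$
This is twice the energy of Zhong et al. (2026). As in their definition, $D_i$ includes the term $K_{ii}=1$. We identify $u$ with a function on the sample, and $\mu_n$ denotes the empirical measure.

**Example 1 (Brownian motion).** Let $\gamma$ be Wiener measure on $L_2[0,1]$. Then $\lambda_k=\pi^{-2}(k-1/2)^{-2}$.

**Example 2 (Polynomial decay).** Let $\lambda_k\sim c_1k^{-a}$ with $a>1$. This covers fractional and integrated Brownian motions and Matérn processes.

**Example 3 (Weighted norms).** Zhong et al. (2026) also measure distances by $(\sum_k\lambda_k^\alpha x_k^2)^{1/2}$, assuming $\sum_k\lambda_k^{1+\alpha}<\infty$. This is our setup in the Hilbert space with that norm, where the eigenvalues are $\lambda_k^{1+\alpha}$. A nonzero mean is removed by a translation.

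Let $\mathcal C$ be the class of smooth functions of finitely many coordinates that are bounded together with all their derivatives. For $\gamma_*=N(0,\operatorname{diag}(s_k))\in\{\gamma,\gamma'\}$, let $W^{1,2}(\gamma_*)$ be the completion of $\mathcal C$ in the norm $(\int (f^2+|\nabla f|^2)\,d\gamma_*)^{1/2}$, where $\nabla$ is the gradient in $\mathcal H$.

Let $f_\alpha$ be the coefficients of $f\in L^2(\gamma_*)$ in the orthonormal Hermite basis, indexed by finitely supported multi-indices $\alpha$. Then $f\in W^{1,2}(\gamma_*)$ if and only if the series below converges, and in that case
$$\int|\nabla f|^2d\gamma_*=\sum_\alpha f_\alpha^2\sum_k\frac{\alpha_k}{s_k}\tag{2.1}$$
(Da Prato and Zabczyk, 2002, Chapter 9). In particular, the Poincaré inequality holds and the embedding in $L^2(\gamma_*)$ is compact. The continuum energy is
$$\mathcal E(u)=\int|\nabla u|^2d\mu\quad\text{for }u\in W^{1,2}(\gamma),\qquad \mathcal E(u)=\infty\quad\text{otherwise}.$$
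We fix a countable $\mathbb Q$-linear subspace $\mathcal C_0\subset\mathcal C$ that is dense in both Sobolev spaces.

We use the $TL^r$ convergence of García Trillos and Slepčev (2016). Let probability measures $\nu_n$ converge weakly to $\nu$, and take couplings $\varpi_n$ of $\nu_n$ and $\nu$ under which $|x-y|\to0$ in probability. We say that $u_n\to u$ in $TL^r$ if $\int|u_n(x)-u(y)|^rd\varpi_n\to0$.

Every bounded continuous function converges to itself in this sense. For the limit measures used here, $\mathcal C_0$ is dense in $L^r(\nu)$ for $1\le r\le2$. Hence, by the triangle inequality, $u_n\to u$ in $TL^r$ if and only if
$$\|u_n-h\|_{L^r(\nu_n)}\to\|u-h\|_{L^r(\nu)}\quad\text{for all }h\in\mathcal C_0.\tag{2.2}$$
So the choice of couplings is immaterial. In Section 4 the measures are $\mu_n$ and $\mu$.

## 3 Degrees and small ball probabilities

Given $X_i$, the expected degree is $1+(n-1)q(X_i)$, where
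$$q(x)=\int K(x,y)\,\mu(dy)=\int_0^\infty tr\,e^{-tr^2/2}\,\mu\{y:|y-x|\le r\}\,dr .$$
Thus $q(x)$ is a smoothed small ball probability at $x$. Put
$$\rho_k=\frac{t\lambda_k}{1+t\lambda_k},\qquad \Phi(t)=\frac12\sum_k\log(1+t\lambda_k),\qquad \Psi(t)=\Phi(t)+\frac12\sum_k\rho_k .$$
Let $q^0$ be the function $q$ for $p\equiv1$. Completing the square in each coordinate gives
$$q^0(x)=\exp\Big[-\Phi(t)-\frac12\sum_k\frac{\rho_kx_k^2}{\lambda_k}\Big],\qquad \frac{K(x,y)\,\gamma(dy)}{q^0(x)}=\bigotimes_kN\Big(\rho_kx_k,\frac{\rho_k}t\Big).\tag{3.1}$$
Also $b^{-1}\le q/q^0\le b$ and $\Phi\le\Psi\le2\Phi$. Because infinitely many eigenvalues are positive,
$$\Phi(t)/\log t\to\infty\quad\text{as }t\to\infty.\tag{3.2}$$

We consider two conditions on the bandwidth.

- **B(i)** $\limsup_n\Psi(t_n)/\log n<1$.
- **B(ii)** $\limsup_n2\lambda_1t_n\Phi(t_n)/\log n<1$.

The number $\Psi(t)$ is the mean of $-\log q^0$ under $\gamma$. So B(i) says that a typical vertex has a large degree. Condition B(ii) is much stronger, and it says that every vertex has a large degree. Proposition 7 makes both statements precise.

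*Example 1 (continued).* Here $\Phi(t)=\frac12\log\cosh\sqrt t$ and $\Psi(t)\sim\frac34\sqrt t$. The critical bandwidths for B(i) and B(ii) are, respectively,
$$\varepsilon_n^{(1)}=\frac{3}{2\sqrt2\,\log n},\qquad \varepsilon_n^{(2)}=\sqrt2\,\Big(\frac{\pi^2}4\log n\Big)^{-1/3}.$$

*Example 2 (continued).* Here $\Phi(t)\sim\pi(c_1t)^{1/a}/(2\sin(\pi/a))$ and $\Psi\sim(1+1/a)\Phi$. The critical bandwidths are of the orders $(\log n)^{-a/2}$ and $(\log n)^{-a/(2a+2)}$.

## 4 Convergence of the energy

Our first theorem gives compactness and Γ-convergence in the joint limit.

**Theorem 1.** *Under B(i), the following statements hold almost surely.*

*(a) If $\sup_n\big(\mathcal E_n(u_n)+\|u_n\|_{L^2(\mu_n)}\big)<\infty$, then every subsequence of $\{u_n\}$ has a further subsequence that converges in $TL^r$ for all $1\le r<2$.*

*(b) If $u_n\to u$ in $TL^1$, then $\mathcal E(u)\le\liminf_n\mathcal E_n(u_n)$.*

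*(c) For every $u\in W^{1,2}(\gamma)$, there are $u_n\to u$ in $TL^2$ with $\mathcal E_n(u_n)\to\mathcal E(u)$.*

No decay of the eigenvalues is needed beyond their summability. We shall see after Theorem 5 that $r=2$ cannot be allowed in (a).

### 4.1 Lower bound on the bandwidth

The constant 1 in B(i) cannot be increased.

**Theorem 2.** *If $\liminf_n\Psi(t_n)/\log n>1$, then $\sup\{\mathcal E_n(u):u\in[-1,1]^n\}\to0$ in probability.*

In this range the lower bound in Theorem 1(b) fails for every nonconstant $h\in\mathcal C$. Compactness fails too, as the vectors $u_i=(-1)^i$ show.

### 4.2 Laplace learning

Let $g:\mathcal H\to[-1,1]$ be continuous. Suppose that the labels $g(X_i)$ are known for $i$ in a nonempty deterministic set $L=L_n\subset\{1,\dots,n\}$, and put $\beta_n=|L|/n$. Let $\hat u_n$ minimize $\mathcal E_n(u)$ subject to $u_i=g(X_i)$ for $i\in L$. The minimizer is unique because all $P_{ij}$ are positive, and truncation shows that $|\hat u_n|\le1$.

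**Theorem 3.** *Assume B(i), and let $\beta_nt_n\to\vartheta\in[0,\infty]$. The following statements hold almost surely.*

*(a) If $\vartheta=\infty$, then $\hat u_n\to g$ in $TL^2$.*

*(b) If $0<\vartheta<\infty$, then $\hat u_n$ converges in $TL^2$ to the unique minimizer of $\mathcal E(u)+2\vartheta\int(u-g)^2d\mu$.*

*(c) If $\vartheta=0$, then $\min_{z\in\mathbb R}\|\hat u_n-z\|_{L^2(\mu_n)}\to0$.*

For nonconstant $g$, the limit in (b) differs from $g$. So the label threshold $\beta_n\asymp\varepsilon_n^2$ of Calder et al. (2023) persists in infinite dimensions. For Brownian motion, at any bandwidth satisfying B(i), recovering a nonconstant $g$ requires many more than $n/(\log n)^2$ labels.

## 5 Convergence of the spectrum

The normalized graph Laplacian $t(I-P)$ is self-adjoint in $L^2(\nu_n)$, where
$$\nu_n=\frac{\sum_iD_i\,\delta_{X_i}}{\sum_iD_i}.$$
Denote its eigenvalues by $0=\theta_1^{(n)}\le\theta_2^{(n)}\le\cdots$. Define
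$$\nu=\frac{p^2\gamma'}{\int p^2d\gamma'},\qquad \mathcal G(f)=\frac12\int|\nabla f|^2d\nu,\quad f\in W^{1,2}(\gamma').$$
The form $\mathcal G$ on $L^2(\nu)$ has a discrete spectrum $0=\theta_1<\theta_2\le\cdots$. For $p\equiv1$, it consists of the numbers $\sum_k\alpha_k/\lambda_k$.

**Theorem 4.** *Assume B(ii). Then $\nu_n\to\nu$ weakly in probability, and $\theta_m^{(n)}\to\theta_m$ in probability for each $m$.*

*Moreover, every subsequence of sample sizes has a further subsequence along which the following holds almost surely. For each $m$, any sequence of $L^2(\nu_n)$-normalized eigenvectors for $\theta_m^{(n)}$ is precompact in $TL^2$, and all its limits are normalized eigenfunctions for $\theta_m$.*

The measure $\nu$ takes the place of the squared density that appears in finite dimensions. It is singular to $\mu$, because $d^{-1}\sum_{k\le d}x_k^2/\lambda_k$ tends to $1$ under $\mu$ and to $1/2$ under $\nu$.

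### 5.1 Spurious eigenvalues

The constant in B(ii) is also sharp.

**Theorem 5.** *If $\liminf_n2\lambda_1t_n\Phi(t_n)/\log n>1$, then $\theta_m^{(n)}\to0$ in probability for each $m$.*

The proof finds vertices $i$ with $t\sum_{j\ne i}K_{ij}\to0$. For such a vertex, $u=\sqrt n\,\mathbb I_{\{i\}}$ has norm one in $L^2(\mu_n)$ and tends to zero in $TL^1$, while $\mathcal E_n(u)\le2t\sum_{j\neq i}K_{ij}\to0$. Thus, between the two thresholds, Theorems 1 and 3 hold although $TL^2$ compactness and spectral convergence fail.

### 5.2 Size of the bias and the sampling error

For Gaussian data, the error in the eigenvalues can be described precisely.

**Theorem 6.** *Assume B(ii) and $p\equiv1$. Let $\theta_m(t)$ be the $m$th smallest of the numbers $t(1-\prod_k\rho_k^{\alpha_k})$, counted with multiplicity. Then $\theta_m^{(n)}=\theta_m(t_n)+o_{\mathbb P}(t_n^{-d})$ for every $d>0$. In particular,*
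$$\theta_2^{(n)}=\frac1{\lambda_1}-\frac{1+o_{\mathbb P}(1)}{\lambda_1^2\,t_n}.$$

So the bias dominates throughout the range B(ii). For Brownian motion, the best rate for $\theta_2^{(n)}$ in this range is $(\log n)^{-2/3}$.

## 6 Concluding remarks

The graph energy and the graph spectrum have different thresholds in infinite dimensions, and they also have different limit measures. The energy is governed by typical observations. The threshold for the spectrum is set by the most outlying observations, and its limit is set by those of highest degree.

The results have some limitations. They use the Gaussian kernel, and the two negative theorems use the diagonal weights $K_{ii}=1$. We do not determine the thresholds when the diagonal is deleted, or the behavior when the ratio in B(i) or B(ii) tends to one. Finally, eigenvectors are shown to converge in the degree weighted norm only. For merely continuous $p$, the limit eigenfunctions are defined $\nu$-almost everywhere, which does not determine them $\mu$-almost everywhere.

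## 7 Proofs and mathematical details

We write $\|\cdot\|_\mu$ and $\|\cdot\|_n$ for the norms of $L^2(\mu)$ and $L^2(\mu_n)$. The constant $c>0$ may change between occurrences. Put
$$\Lambda=\frac{\log n}{\lambda_1t},\qquad Z=\int q\,d\mu .$$
By (3.2), condition B(i) implies $t=n^{o(1)}$. Also, if $\Phi=O(\Lambda)$, then (3.2) and the identity $\log n=\lambda_1t\Lambda$ give
$$\Lambda\to\infty,\qquad\Lambda=o(\log n),\qquad\log t+\log\log n=o(\Lambda).\tag{7.1}$$

### 7.1 Gaussian computations

**Proposition 7.** *Fix $0<\delta<1/4$. Suppose that the hypothesis of a part below holds for all large $n$.*

*(a) If $\Psi\le(1-2\delta)\log n$, then $\mu(q<n^{-1+\delta})\le b^2n^{-\delta^3}$.*

*(b) If $\Psi\ge(1+\delta)\log n$, then $\int\min(1,nq)\,d\mu\le b^2e^{-c\Psi}$.*

*(c) If $2\Phi\le(1-4\delta)\Lambda$, then for large $n$,*
$$\int q^{-1}d\mu\le n,\qquad\int_{\{q<e^{\delta\Lambda}/n\}}q^{-1}d\mu\le e^{-2\delta\Lambda}.$$

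*(d) If $\Lambda=(2-2\delta)\Phi$, then $n\,\mu(q\le be^{-\delta\Phi}/n)\to\infty$.*

*Proof.* By (3.1), whenever $1+s\rho_1>0$,
$$\int q^sd\mu\le b^{1+|s|}e^{-s\Phi}\prod_k(1+s\rho_k)^{-1/2}.\tag{7.2}$$
For $0<s<1$, we have $-\log(1-s\rho_k)\le s\rho_k/(1-s)$ and $\log(1+s\rho_k)\ge s\rho_k/(1+s)$. Hence
$$\int q^{-s}d\mu\le b^2e^{s\Psi/(1-s)},\qquad\int q^sd\mu\le b^2e^{-s\Psi/(1+s)}.$$
Markov's inequality with $s=\delta$ gives (a). The bound $\min(1,nq)\le(nq)^s$ with $s=\delta/2$ gives (b).

For (c), take $s=1+(1-\delta)/(\lambda_1t)$. Then
$$1-s\rho_k=\frac{1-(1-\delta)\lambda_k/\lambda_1}{1+t\lambda_k}.$$
Since $\sum_k\lambda_k<\infty$, (7.2) gives $\int q^{-s}d\mu=O(e^{(1+s)\Phi})\le e^{2\Phi+o(\Lambda)}$. The first bound follows because $q\le1$. The second integral is at most
$$(e^{\delta\Lambda}/n)^{s-1}\int q^{-s}d\mu\le e^{-(1-\delta)\Lambda+2\Phi+o(\Lambda)}\le e^{-3\delta\Lambda+o(\Lambda)} .$$

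For (d), let $\zeta_k$ be independent standard normal variables. Put $S=\frac12\sum_k\rho_k\zeta_k^2$ and $s=\log n-(1-\delta)\Phi$, so that $s\sim\log n$. By (3.1), it suffices to show that $n\,\mathbb P(S\ge s)\to\infty$.

Let $S'$ be the part of $S$ coming from the indices with $\lambda_k<\lambda_1$. We use $S\ge\rho_1\zeta_1^2/2+S'$ and $\mathbb P(\zeta_1^2/2\ge y)\ge c(1+y)^{-1/2}e^{-y}$ for $y\ge0$. This gives
$$\mathbb P(S\ge s)\ge c\,(1+s/\rho_1)^{-1/2}e^{-s/\rho_1}\,\mathbb E\big[e^{S'/\rho_1};\,S'\le s\big].$$
Since $1-\rho_k/\rho_1=(1-\lambda_k/\lambda_1)/(1+t\lambda_k)$, the expectation $\mathbb Ee^{S'/\rho_1}$ is finite and at least $e^{\Phi-O(\log t)}$. Under the probability measure with density proportional to $e^{S'/\rho_1}$, the mean of $S'$ is
$$\frac12\sum_{\lambda_k<\lambda_1}\frac{t\lambda_k}{1-\lambda_k/\lambda_1}=O(t)=o(s).$$
So the restriction $S'\le s$ costs at most a factor $1/2$ for large $n$. Using $1/\rho_1=1+1/(\lambda_1t)$ and (7.1), we obtain
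$$\log\big(n\,\mathbb P(S\ge s)\big)\ge(1-\delta)\Phi-\Lambda+\Phi-o(\Phi)=\delta\Phi-o(\Phi)\to\infty.\qquad\square$$

We next describe the population versions of the two energies. Let $U\sim\gamma_*=N(0,\operatorname{diag}(s_k))$, let the $\zeta_k$ be independent standard normal variables independent of $U$, and put $V_k=\rho_kU_k+\sigma_k\zeta_k$. We need two cases.

- **Case I:** $s_k=\lambda_k$, $\sigma_k^2=\rho_k/t$ and $A=I$. The weights are $\omega_t=p(U)p(V)/\mathbb E[p(V)\mid U]$ and $\omega=p$.
- **Case II:** $s_k=\lambda_k/2$, $\sigma_k^2=s_k(1-\rho_k^2)$ and $Ae_k=(2/(1+\rho_k))^{1/2}e_k$. The weights are $\omega_t=p(AU)p(AV)/\mathbb E[p(AU)p(AV)]$ and $\omega=p^2/\int p^2d\gamma'$.

By (3.1), for measurable $\varphi\ge0$,
$$\mathbb E[\omega_t\,\varphi(AU,AV)]=\begin{cases}\displaystyle\iint\varphi(x,y)\frac{K(x,y)}{q(x)}\,\mu(dx)\mu(dy)&\text{in Case I},\\[2mm] \displaystyle\frac1Z\iint\varphi(x,y)K(x,y)\,\mu(dx)\mu(dy)&\text{in Case II}.\end{cases}\tag{7.3}$$
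In both cases $t\sigma_k^2\to1$ and $\sigma_k^2\le\lambda_k$. By dominated convergence, $AU\to U$ and $AV\to U$ in mean square. Hence $b^{-4}\le\omega_t\le b^4$ and $\omega_t\to\omega(U)$ in probability. Define
$$\mathcal F_t(f)=t\inf_{f'}\mathbb E\big[\omega_t\,(f(U)-f'(V))^2\big],$$
where the infimum is over all $f'$ for which $f'(V)$ is square integrable.

**Proposition 8.** *The following statements hold in both cases.*

*(a) Let $t\to\infty$ along a sequence, and let $\|f_t\|_{L^2(\gamma_*)}$ and $\mathcal F_t(f_t)$ be bounded. Then a subsequence converges in $L^2(\gamma_*)$ to some $f\in W^{1,2}(\gamma_*)$, and along it*
$$\int|\nabla f|^2\omega\,d\gamma_*\le\liminf\mathcal F_t(f_t).$$

*(b) For $h\in\mathcal C$, we have $t\,\mathbb E[\omega_t(h(AU)-h(AV))^2]\to\int|\nabla h|^2\omega\,d\gamma_*$.*

*Proof.* Let $\tau_k$ be the squared correlation of $U_k$ and $V_k$. It equals $\rho_kt\lambda_k/(1+\rho_kt\lambda_k)$ in Case I and $\rho_k^2$ in Case II. So $\tau_k$ is nonincreasing in $k$, and the conditional variance $v_k=s_k(1-\tau_k)$ satisfies $tv_k\to1$. Write $\tau^\alpha=\prod_k\tau_k^{\alpha_k}$. By Mehler's formula,
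$$\sum_\alpha t(1-\tau^\alpha)f_{t,\alpha}^2=t\,\mathbb E\operatorname{Var}(f_t(U)\mid V)\le b^4\mathcal F_t(f_t).$$

Consider the finite set of $\alpha$ with total degree at most $d$ and support in $\{1,\dots,d\}$. Outside it, $\tau^\alpha\le\max(\tau_1^d,\tau_d)$. So the upper limit of the sum of $f_{t,\alpha}^2$ outside this set is $O(\max(s_1/d,s_d))$, which tends to zero as $d\to\infty$. Hence a subsequence converges in $L^2(\gamma_*)$ to some $f$. Since $t(1-\tau^\alpha)\to\sum_k\alpha_k/s_k$, Fatou's lemma and (2.1) give $f\in W^{1,2}(\gamma_*)$.

We obtain the weighted bound by duality. Let $\xi=\sum_{k\le d}\xi_ke_k$ with $\xi_k\in\mathcal C$, and put
$$\nabla^*\xi(x)=\sum_{k\le d}\Big(\frac{x_k\xi_k(x)}{s_k}-\partial_k\xi_k(x)\Big),\qquad Y=\sum_{k\le d}\Big(\xi_k(U)\frac{U_k-\mathbb E[U_k\mid V]}{v_k}-\partial_k\xi_k(U)\Big).$$
Gaussian integration by parts, conditionally on $V$, gives $\mathbb E[Y\mid V]=0$. Also $U_k-\mathbb E[U_k\mid V]=v_kU_k/s_k-(\tau_kv_k)^{1/2}\zeta_k$, so
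$$Y=\nabla^*\xi(U)-\sum_{k\le d}(\tau_k/v_k)^{1/2}\xi_k(U)\zeta_k .$$
Thus $\mathbb E[Y\mid U]=\nabla^*\xi(U)$, and $Y/\sqrt t\to-\sum_k\xi_k(U)\zeta_k$ in mean square.

For every $f'$, it follows that $\int f_t\,\nabla^*\xi\,d\gamma_*=\mathbb E[(f_t(U)-f'(V))Y]$. By the Cauchy–Schwarz inequality,
$$\Big(\int f_t\,\nabla^*\xi\,d\gamma_*\Big)^2\le\mathcal F_t(f_t)\,\mathbb E\frac{Y^2}{t\,\omega_t}.$$
Passing to the limit and integrating by parts, we get
$$\Big(\int\langle\nabla f,\xi\rangle\,d\gamma_*\Big)^2\le\liminf\mathcal F_t(f_t)\int\frac{|\xi|^2}{\omega}\,d\gamma_* .$$
The fields $\xi$ are dense in $L^2(\gamma_*;\mathcal H)$. Letting $\xi\to\omega\nabla f$ proves (a).

For (b), note that $\sqrt t(V_k-U_k)\to\zeta_k$ with all moments. By Taylor's formula, $\sqrt t\,(h(AV)-h(AU))\to\sum_k\partial_kh(U)\zeta_k$ in mean square. The claim follows from the bounded convergence of $\omega_t$. $\square$

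### 7.2 Proofs of theorems

The lemmas used here are proved in Sections 7.3 and 7.4. Each almost sure statement is applied to only countably many test functions and sequences of index sets.

**Proof of Theorem 1.** Let $u^M$ denote the truncation of $u$ to $[-M,M]$. Then $\mathcal E_n(u^M)\le\mathcal E_n(u)$. We use Lemma 13 with $N=\{1,\dots,n\}$.

For (a), Lemma 13 and a diagonal argument give a subsequence along which $u_n^M$ converges in $TL^2$ for every integer $M$. For $r<2$,
$$\|u_n-u_n^M\|_{L^r(\mu_n)}^r\le M^{r-2}\|u_n\|_n^2 .$$
So the limits form a Cauchy sequence in $L^r(\mu)$, and $u_n$ converges in $TL^r$ to its limit.

For (b), assume that the lower limit is finite. We have $u_n^M\to u^M$ in $TL^2$, so Lemma 13 gives $\mathcal E(u^M)\le\liminf\mathcal E_n(u_n)$. The means of the $u^M$ are bounded, so by the Poincaré inequality the $u^M$ are bounded in $W^{1,2}(\gamma)$. Weak lower semicontinuity as $M\to\infty$ gives (b).

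For (c), apply Lemma 11(c) to $\varphi(x,y)=(h(x)-h(y))^2$ and use Proposition 8(b). Since $tn^{-c}\to0$,
$$\mathcal E_n(h)\to\mathcal E(h)\quad\text{for all }h\in\mathcal C_0.\tag{7.4}$$
Take $h_l\in\mathcal C_0$ converging to $u$ in $W^{1,2}(\gamma)$. Then $u_n=h_{l(n)}$ has the required properties if $l(n)\to\infty$ slowly enough. $\square$

**Proof of Theorem 2.** For $u\in[-1,1]^n$, we have $\mathcal E_n(u)\le4tn^{-1}\sum_i(1-P_{ii})$. Also $1-P_{ii}\le\min(1,\sum_{j\ne i}K_{ij})$, whose conditional expectation given $X_i$ is at most $\min(1,nq(X_i))$. By Proposition 7(b), the expected supremum is at most $4b^2te^{-c\Psi(t)}$. This tends to zero by (3.2). $\square$

**Proof of Theorem 3.** Write $g_i=g(X_i)$, $\beta=\beta_n$ and $\hat u=\hat u_n$. Suppose first that $\beta=n^{-o(1)}$, which holds when $\vartheta>0$. For bounded continuous $\varphi$, Lemma 11(c) and the convergence $V\to U$ give
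$$\frac n{|R||J|}\sum_{i\in R,\,j\in J}P_{ij}\,\varphi(X_i,X_j)\to\int\varphi(x,x)\,\mu(dx),\tag{7.5}$$
where each of $R$ and $J$ is either $L$ or $\{1,\dots,n\}$.

For $h\in\mathcal C_0$, compare $\hat u$ with the vector that equals $g$ on $L$ and $h$ elsewhere. Split the edges according to which of their ends are labelled. By (7.4) and (7.5),
$$\mathcal E_n(\hat u)\le\mathcal E(h)+o(1)+2\beta t\big(\|g-h\|_\mu^2+o(1)\big).\tag{7.6}$$

Let $I_1$ be the part of $\mathcal E_n(\hat u)$ with $j\in L$, and $I_2$ the part with $i\in L$. Replacing $g_j$ by $g_i$ in $(\hat u_i-g_j)^2$ changes it by at most $4|g_i-g_j|$. So (7.5) and Lemma 11(b) give
$$\frac{I_1}{\beta t}=\frac1{n\beta}\sum_i\sum_{j\in L}P_{ij}(\hat u_i-g_j)^2=\|\hat u-g\|_n^2+o(1).\tag{7.7}$$
If $\vartheta=\infty$, then (7.6) and (7.7) give $\limsup\|\hat u-g\|_n^2\le2\|g-h\|_\mu^2$ for every $h\in\mathcal C_0$. This proves (a).

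Let $0<\vartheta<\infty$. Then $\beta\to0$, and $\mathcal E_n(\hat u)$ is bounded by (7.6). Consequently,
$$n^{-1}\sum_{i,j}P_{ij}|\hat u_i-\hat u_j|\le(\mathcal E_n(\hat u)/t)^{1/2}\to0 .$$
Using (7.5), then Lemma 11(d), and then this bound together with (7.5), we get
$$\begin{aligned}\frac{I_2}{\beta t}&=\frac1{|L|}\sum_{i\in L}\sum_jP_{ij}(g_j-\hat u_j)^2+o(1)\\&=\frac1n\sum_{i,j}P_{ij}(g_j-\hat u_j)^2+o(1)=\|g-\hat u\|_n^2+o(1).\end{aligned}$$
The edges counted in both $I_1$ and $I_2$ contribute $O(\beta^2t)=o(1)$.

Now apply Lemma 13 with $N$ the set of unlabelled indices. Every subsequence of $\hat u_n$ has a further subsequence converging in $TL^2$ to some $u$, and along it
$$\mathcal E(u)+2\vartheta\|u-g\|_\mu^2\le\liminf\mathcal E_n(\hat u_n)\le\mathcal E(h)+2\vartheta\|h-g\|_\mu^2$$
for all $h\in\mathcal C_0$. By density, $u$ minimizes the strictly convex limit functional. This proves (b).

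If $\vartheta=0$, enlarge $L$ to a set of size $\max(|L|,\lceil n/t^2\rceil)$. This can only increase the minimal energy. The bound (7.6) with $h=0$, applied to the enlarged set, shows that $\mathcal E_n(\hat u_n)\to0$. By Lemma 13, $\{\hat u_n\}$ is precompact in $TL^2$ and all its limits have zero energy. Such limits are constant, which proves (c). $\square$

**Proof of Theorem 4.** Choose $0<\delta<1/4$ with $2\Phi\le(1-4\delta)\Lambda$ for large $n$, and put $\eta=e^{-\delta\Lambda/4}$. By (7.1), $\eta=n^{-o(1)}$ and $t^d\eta\to0$ for every $d$.

The kernel $K$ is continuous and positive definite. So $K(x,y)=\langle\psi(x),\psi(y)\rangle$ for a continuous map $\psi$ into the unit sphere of a separable Hilbert space. Define operators on $L^2(\mu)$ and $L^2(\mu_n)$ by
$$Tf=\int f\,\frac{\psi}{\sqrt q}\,d\mu,\qquad \hat Tu=\frac1n\sum_iu_i\frac{\psi(X_i)}{\sqrt{q(X_i)}} .\tag{7.8}$$
For a function or a vector $v$, write $\bar v=v\sqrt{q/Z}$. By (7.3) in Case II,
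$$\|\bar F\|_\mu^2=\mathbb E[\omega_tF(AU)^2],\qquad \|\bar F\|_\mu^2-\|T\bar F\|^2=\tfrac12\mathbb E\big[\omega_t(F(AU)-F(AV))^2\big].\tag{7.9}$$
In particular, $\|T\|\le1$.

Let $\mathcal G_n(v)=t\langle v,(I-P)v\rangle_{L^2(\nu_n)}$. By Lemma 14(b), and Lemma 14(c) with $h=1$, with probability tending to one we have
$$D_i=(1+O(\eta))\,nq(X_i)\ \text{ for all } i,\qquad \sum_iD_i=(1+O(\eta))\,n^2Z .$$
Since $\|\hat T\bar v\|^2=(n^2Z)^{-1}\sum_{i,j}K_{ij}v_iv_j$, it follows that, uniformly in $v$,
$$\|\bar v\|_n^2=(1+O(\eta))\|v\|_{L^2(\nu_n)}^2,\qquad t\big(\|\bar v\|_n^2-\|\hat T\bar v\|^2\big)=\mathcal G_n(v)+O(t\eta)\|v\|^2_{L^2(\nu_n)}.\tag{7.10}$$
Combine (7.9) and (7.10) with Lemma 14(c). For every bounded continuous $h$, we get $\int h^2d\nu_n\to\int h^2d\nu$ in probability, so $\nu_n\to\nu$ weakly in probability. Using also Proposition 8(b), we get $\mathcal G_n(h)\to\mathcal G(h)$ in probability for $h\in\mathcal C_0$.

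From any subsequence, extract a further one along which all these statements and those of Lemma 14 hold almost surely, for all $h\in\mathcal C_0$. We work along it from now on. By polarization and the min–max principle, $\limsup\theta_m^{(n)}\le\theta_m$.

Next, suppose that $\|v_n\|_{L^2(\nu_n)}\le1$ and that $\mathcal G_n(v_n)$ is bounded. Define $F_n$ by $\bar F_n=T^*\hat T\bar v_n$. Lemma 10, together with (7.9) and (7.10), gives
$$\tfrac12\mathcal F_t(F_n\circ A)\le\mathcal G_n(v_n)+o(1),\qquad \mathbb E\big[\omega_t(F_n-h)^2(AU)\big]-\|v_n-h\|_{L^2(\nu_n)}^2\to0$$
for all $h\in\mathcal C_0$. By Proposition 8(a), a subsequence of $F_n\circ A$ converges in $L^2(\gamma')$ to some $f$ with $\mathcal G(f)\le\liminf\mathcal G_n(v_n)$. The second relation and (2.2) show that $v_n\to f$ in $TL^2$ along this subsequence.

Apply this to orthonormal eigenvectors for $\theta_1^{(n)},\dots,\theta_m^{(n)}$, along a subsequence attaining $\liminf\theta_m^{(n)}$. Their limits $f_1,\dots,f_m$ are orthonormal in $L^2(\nu)$. Applying it also to their linear combinations, we see that $\mathcal G\le\liminf\theta_m^{(n)}$ on the unit sphere of the span of the $f_l$. The min–max principle gives $\theta_m\le\liminf\theta_m^{(n)}$. This proves convergence of the eigenvalues.

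The same extraction can now be made from any subsequence, and it gives orthonormal limits with $\mathcal G(f_l)\le\theta_l$ for $l\le m$. By induction on $l$, each $f_l$ is an eigenfunction for $\theta_l$. $\square$

**Proof of Theorem 5.** Choose $0<\delta<1/4$ such that $(2-2\delta)\lambda_1t\Phi(t)\ge\log n$ for large $n$. Let $t^*\le t$ give equality, so that $t^*\to\infty$. Stars indicate quantities computed at $t^*$.

Let $Q=\{q^*\le be^{-\delta\Phi^*}/n\}$. By Proposition 7(d), $n\mu(Q)\to\infty$. So the number of observations in $Q$ is $(1+o_{\mathbb P}(1))\,n\mu(Q)$. By Markov's inequality, the expected number of indices $i$ with $X_i\in Q$ and $\sum_{j\ne i}K_{ij}^*>e^{-\delta\Phi^*/2}$ is at most $be^{-\delta\Phi^*/2}n\mu(Q)$. Hence, with probability tending to one, there are $m$ indices with $\sum_{j\ne i}K_{ij}^*\le e^{-\delta\Phi^*/2}$.

The function $s\mapsto se^{-sr^2/2}$ is decreasing once $e^{-sr^2/2}\le e^{-1}$. So these indices satisfy
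$$t\sum_{j\ne i}K_{ij}\le t^*e^{-\delta\Phi^*/2},$$
and the right side tends to zero by (3.2). For $v$ supported on these $m$ indices, we use $D_i\ge1$ to obtain
$$\frac t2\sum_{i,j}K_{ij}(v_i-v_j)^2\le2t\sum_iv_i^2\sum_{j\ne i}K_{ij}\le2t^*e^{-\delta\Phi^*/2}\sum_iD_iv_i^2 .$$
The min–max principle completes the proof. $\square$

**Proof of Theorem 6.** We use the notation of the proof of Theorem 4. For $p\equiv1$, (7.9) shows that $T^*T$ is unitarily equivalent to $f\mapsto\mathbb E[f(V)\mid U]$ in Case II. By Mehler's formula, its eigenvalues are $\prod_k\rho_k^{\alpha_k}$.

By Lemma 14(a) and Weyl's inequality, the $m$th eigenvalues of $T^*T$ and $\hat T^*\hat T$ differ by at most $2\eta$. By (7.10) and the min–max principle, those of $\hat T^*\hat T$ and $P$ differ by $O(\eta)$. Both statements hold with probability tending to one, and $t^d\eta\to0$ for every $d$. Finally, $\theta_2(t)=t/(1+t\lambda_1)$. $\square$

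### 7.3 Results required to prove Theorems 1 and 3

The first two lemmas are also used for Theorem 4.

**Lemma 9.** *Let $A_1,\dots,A_m$ be i.i.d. positive semidefinite operators of finite rank on a separable Hilbert space. Suppose that $\|A_1\|\le B$ with $B\ge1$, and that $\|\mathbb EA_1\|\le1$. Then, for $0<\eta\le1$,*
$$\mathbb P\Big(\Big\|\frac1m\sum_iA_i-\mathbb EA_1\Big\|>\eta\Big)\le14\,(1+\operatorname{tr}\mathbb EA_1)\exp\Big(-\frac{m\eta^2}{3B}\Big).$$

*Proof.* We use Theorem 3.1 and Section 3.2 of Minsker (2017). Let $Y_i$ be independent centered self-adjoint Hilbert–Schmidt operators with $\|Y_i\|\le B$. Put $W=\sum_i\mathbb EY_i^2$, and let $s^2\ge\|W\|+Bs/3$. That result states that
$$\mathbb P\Big(\Big\|\sum_iY_i\Big\|>s\Big)\le14\,\frac{\operatorname{tr}W}{\|W\|}\exp\Big(-\frac{s^2/2}{\|W\|+Bs/3}\Big).$$
Take $Y_i=(A_i-\mathbb EA_i)\oplus\sqrt B\,\epsilon_i$, where the $\epsilon_i$ are independent random signs acting on one extra dimension. Since $\mathbb E(A_1-\mathbb EA_1)^2\preceq B\,\mathbb EA_1$, we have $\|W\|=mB$ and $\operatorname{tr}W\le mB(1+\operatorname{tr}\mathbb EA_1)$. Now take $s=m\eta$. If the condition on $s$ fails, the asserted bound exceeds one. $\square$

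The next lemma turns a vector on the sample into a function on $\mathcal H$, with almost no increase in energy.

**Lemma 10.** *Let $T$ and $\hat T$ map two Hilbert spaces into a common one, with $\|T\|\le1$ and $\|\hat T\hat T^*-TT^*\|\le\eta\le1$. Suppose that $\|u\|\le2$ and $\|u\|^2-\|\hat Tu\|^2\le\Delta$, where $\Delta\ge0$. Put $f=T^*\hat Tu$. Then, with an absolute constant $c_0$,*
$$\|f\|^2-\|Tf\|^2\le\Delta+c_0\eta .$$
*Moreover, for all $h$ and $\hat h$ in the respective domains,*
$$\big|\|f-h\|^2-\|u-\hat h\|^2\big|\le c_0\big(\Delta+\eta+\sqrt{\Delta+\eta}\,\|\hat h\|+\|Th-\hat T\hat h\|\big)+\big|\|h\|^2-\|\hat h\|^2\big| .$$

*Proof.* The operator $S=\hat T^*\hat T$ has its spectrum in $[0,1+\eta]$. On this interval $|1-s|\le1-s+2\eta$, so
$$\langle u,|I-S|u\rangle\le\Delta+8\eta .$$
Let $y=\hat Tu$, so that $\|y\|^2\le8$. Replacing $TT^*$ by $\hat T\hat T^*$ gives
$$\|f\|^2=\langle y,TT^*y\rangle=\langle u,S^2u\rangle+O(\eta),\qquad\|Tf\|^2=\langle y,(TT^*)^2y\rangle=\langle u,S^3u\rangle+O(\eta).$$
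On $[0,2]$, we have
$$s^2(1-s)\le|1-s|,\qquad|1-s^2|\le3|1-s|,\qquad(1-s)^2\le|1-s| .$$
The first inequality proves the first assertion. The other two give $|\|f\|^2-\|u\|^2|=O(\Delta+\eta)$ and $\|u-Su\|^2=O(\Delta+\eta)$. The second assertion now follows from the identity
$$\langle f,h\rangle-\langle u,\hat h\rangle=\langle y,Th-\hat T\hat h\rangle+\langle Su-u,\hat h\rangle.\qquad\square$$

For the rest of this subsection, assume B(i), and fix $0<\delta<1/4$ with $\Psi\le(1-2\delta)\log n$ for large $n$. Define
$$G=\{q\ge n^{-1+\delta}\},\qquad\Pi(x,y)=\frac{K(x,y)}{q(x)},\qquad\kappa(x,y)=\mathbb I_G(x)\,\Pi(x,y),$$
$$w(y)=\int\Pi(x,y)\,\mu(dx),\qquad w_G(y)=\int\kappa(x,y)\,\mu(dx).$$
Then $\kappa\le n^{1-\delta}$ and $\int\kappa(x,y)\mu(dy)=\mathbb I_G(x)$. By Proposition 7(a),
$$\int(w-w_G)\,d\mu=\mu(G^c)=O(n^{-c}).$$
All concentration bounds below have summable failure probabilities, so they hold almost surely for large $n$.

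**Lemma 11.** *Let $R,J\subset\{1,\dots,n\}$ be deterministic sets of size $n^{1-o(1)}$, and let $\varphi$ be bounded and measurable. The following statements hold almost surely.*

*(a) The proportion of $i\in R$ with $X_i\notin G$ is $O(n^{-c})$. Also, $P_{ij}=(1+O(n^{-c}))\,\kappa(X_i,X_j)/n$, uniformly over all $j$ and all $i$ with $X_i\in G$.*

*(b)* $\displaystyle\frac1{|R|}\sum_{i\in R}\Big|\frac n{|J|}\sum_{j\in J}P_{ij}-1\Big|=O(n^{-c})$.

*(c) With the notation of Case I,*
$$\frac n{|R||J|}\sum_{i\in R,\,j\in J}P_{ij}\,\varphi(X_i,X_j)=\mathbb E[\omega_t\varphi(U,V)]+O(n^{-c}).$$

*(d)* $\displaystyle\sum_{j=1}^n\Big|\frac1{|R|}\sum_{i\in R}P_{ij}-\frac1n\sum_{i=1}^nP_{ij}\Big|=O(n^{-c})$.

*Proof.* We may assume $0\le\varphi\le1$. The first claim in (a) follows from Hoeffding's inequality.

Condition on $X_i\in G$, and apply the scalar case of Lemma 9 to the terms with $j\ne i$, taking $B=n^{1-\delta}$ and $\eta=n^{-\delta/4}$. The term $j=i$ changes the average by $O(n^{1-\delta}/|J|)$. After a union bound over $i$, we get
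$$\frac1{|J|}\sum_{j\in J}\kappa(X_i,X_j)\varphi(X_i,X_j)=\int\Pi(X_i,y)\varphi(X_i,y)\,\mu(dy)+O(n^{-c}).$$
Taking $\varphi=1$ and $J=\{1,\dots,n\}$ gives $D_i=(1+O(n^{-c}))nq(X_i)$, which proves (a).

In (b) and (c), each row with $X_i\notin G$ contributes at most $1+n/|J|=n^{o(1)}$ before averaging, and such rows have proportion $O(n^{-c})$. This proves (b). Hoeffding's inequality for the average over $i\in R$, together with (7.3), proves (c).

For (d), part (a) allows us to replace $P_{ij}$ by $\kappa(X_i,X_j)/n$ at a total cost $O(n^{-c})$. Condition on $X_j$, and apply Lemma 9 to the variables $\kappa(X_i,X_j)/(1+w_G(X_j))$, $i\ne j$. Uniformly in $j$,
$$\Big|\frac1{|R|}\sum_{i\in R}\kappa(X_i,X_j)-w_G(X_j)\Big|=O(n^{-c})\,(1+w_G(X_j)).$$
The same holds with $\{1,\dots,n\}$ in place of $R$. Lemma 9 also gives $n^{-1}\sum_jw_G(X_j)\le2$ for large $n$. Averaging over $j$ proves (d). $\square$

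For index sets $R$ and $J$, write
$$\|u\|_R^2=\frac1{|R|}\sum_{i\in R}u_i^2,\qquad\mathcal E_{R,J}(u)=\frac{tn}{|R||J|}\sum_{i\in R,\,j\in J}P_{ij}(u_i-u_j)^2 .$$

**Lemma 12.** *Let $R$ and $J$ be disjoint deterministic sets of size at least $cn$. Almost surely, the following holds. If $u_n\in[-1,1]^n$ and $\mathcal E_{R,J}(u_n)$ is bounded along a subsequence, then there are a further subsequence and $f\in W^{1,2}(\gamma)$ such that, along it,*
$$\|u_n-h\|_R\to\|f-h\|_\mu\ \text{ for all }h\in\mathcal C_0,\qquad\mathcal E(f)\le\liminf\mathcal E_{R,J}(u_n).$$

*Proof.* The values $u_j$, $j\in J$, are first eliminated by minimizing over them. The remaining values are then transferred to $\mathcal H$ by Lemma 10.

*Step 1: averaging over $J$.* Condition on $(X_i)_{i\in R}$. For $y\in\mathcal H$, let $M(y)$ be the symmetric matrix on $\mathbb R^R$ defined by
$$u^\top M(y)u=\min_{z\in\mathbb R}\sum_{i\in R}\kappa(X_i,y)(u_i-z)^2 .$$
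Then $0\preceq M(y)\preceq\operatorname{diag}(\kappa(X_i,y))$. So $\|M(y)\|\le n^{1-\delta}$ and $\int M\,d\mu\preceq I$. Since $J$ is disjoint from $R$, Lemma 9 gives
$$\Big\|\frac1{|J|}\sum_{j\in J}M(X_j)-\int M\,d\mu\Big\|=O(n^{-c}).$$
Combining this with Lemma 11(a), we obtain, uniformly over $u\in[-1,1]^n$,
$$\frac1{|R|}\int u^\top M(y)u\,\mu(dy)\le(1+O(n^{-c}))\frac{\mathcal E_{R,J}(u)}t+O(n^{-c}).\tag{7.11}$$

*Step 2: replacing the empirical denominator.* Put
$$\hat w(y)=\frac1{|R|}\sum_{i\in R}\kappa(X_i,y),\qquad m_u(y)=\frac1{|R|}\sum_{i\in R}\kappa(X_i,y)u_i,\qquad\tilde w=w+n^{-\delta/2}.$$
With the convention $0/0=0$, the left side of (7.11) equals
$$\frac1{|R|}\sum_{i\in R}\mathbb I_G(X_i)u_i^2-\int\frac{m_u^2}{\hat w}\,d\mu .$$
Since $|m_u|\le\hat w$, we have $m_u^2/\hat w-m_u^2/\tilde w\le(\tilde w-\hat w)_+$.

The variance of $\hat w(y)$ is at most $n^{1-\delta}w_G(y)/|R|$. Hence $\mathbb E\int|\hat w-w_G|\,d\mu=O(n^{-\delta/2})$. Changing one observation changes this integral by at most $2/|R|$. The bounded differences inequality (McDiarmid, 1989) therefore gives $\int(\tilde w-\hat w)_+\,d\mu=O(n^{-c})$.

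Define $\phi(x)=\kappa(x,\cdot)/\sqrt{\tilde w}\in L^2(\mu)$. Define $T$ on $L^2(\mu)$ and $\hat T$ on $(\mathbb R^R,\|\cdot\|_R)$ by
$$Tf=\int f\phi\,d\mu,\qquad\hat Tu=\frac1{|R|}\sum_{i\in R}u_i\,\phi(X_i).$$
Then $\|\hat Tu\|^2=\int m_u^2/\tilde w\,d\mu$. So (7.11) and Lemma 11(a) give, uniformly over $u\in[-1,1]^n$,
$$\|u\|_R^2-\|\hat Tu\|^2\le(1+O(n^{-c}))\frac{\mathcal E_{R,J}(u)}t+O(n^{-c}).\tag{7.12}$$

*Step 3: passing to a function on $\mathcal H$.* We have $\|\phi(x)\|^2\le n^{1-\delta/2}$, and the Cauchy–Schwarz inequality gives $\|T\|\le1$. Lemma 9, applied to $\phi(X_i)\otimes\phi(X_i)$, gives
$$\|\hat T\hat T^*-TT^*\|=O(n^{-c}).$$
For $h\in\mathcal C_0$, the expectation of $\|\hat Th-Th\|$ is $O(n^{-\delta/4})$. Changing one observation changes this norm by $O(n^{-1/2-\delta/4})$. Hence $\|\hat Th-Th\|\to0$ almost surely. Also $\|h\|_R\to\|h\|_\mu$ by Hoeffding's inequality.

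Put $f_n=T^*\hat Tu_n$. Since $tn^{-c}\to0$, Lemma 10 and (7.12) give
$$t\big(\|f_n\|_\mu^2-\|Tf_n\|^2\big)\le\mathcal E_{R,J}(u_n)+o(1),\qquad\|f_n-h\|_\mu^2-\|u_n-h\|_R^2\to0 .$$
The function $f_n(x)=\langle\phi(x),\hat Tu_n\rangle$ vanishes outside $G$, and $\tilde w\ge w$. Therefore, by (7.3) in Case I,
$$\frac{\mathcal F_t(f_n)}t=\|f_n\|_\mu^2-\int\frac{\big(\int\Pi(x,y)f_n(x)\,\mu(dx)\big)^2}{w(y)}\,\mu(dy)\le\|f_n\|_\mu^2-\|Tf_n\|^2 .$$
The $f_n$ are bounded in $L^2(\mu)$, so Proposition 8(a) completes the proof. $\square$

**Lemma 13.** *Let $N\subset\{1,\dots,n\}$ be deterministic with $|N|/n\to1$, and let $\mathcal E_n^N$ be the part of $\mathcal E_n$ with $i,j\in N$. Almost surely, the following holds for $u_n\in[-1,1]^n$ along any subsequence. If $\mathcal E_n^N(u_n)$ is bounded, then $\{u_n\}$ is precompact in $TL^2$. If $u_n\to u$ in $TL^2$, then $\mathcal E(u)\le\liminf\mathcal E_n^N(u_n)$.*

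*Proof.* It suffices to consider bounded energies, and we pass to a subsequence attaining the lower limit. Fix $m\ge3$. Split $N$ into blocks $J_1,\dots,J_m$ whose sizes differ by at most one, and put $R_l=N\setminus J_l$. Then
$$\mathcal E_n^N(u)\ge\sum_{l=1}^m\frac{|R_l||J_l|}{n^2}\,\mathcal E_{R_l,J_l}(u),\qquad\frac{|R_l||J_l|}{n^2}\to\frac{m-1}{m^2}.\tag{7.13}$$
Apply Lemma 12 successively for $l=1,\dots,m$. We obtain limits $f_1,\dots,f_m$ along a common subsequence.

Any two sets $R_l$ and $R_{l'}$ contain a common block $J$. For $h,h'\in\mathcal C_0$, the triangle inequality on $J$ gives
$$\|h-h'\|_\mu=\lim\|h-h'\|_J\le\sqrt m\,\big(\|f_l-h\|_\mu+\|f_{l'}-h'\|_\mu\big).$$
Letting $h\to f_l$ and $h'\to f_{l'}$ shows that all the $f_l$ equal one function $f$.

Each index in $N$ lies in exactly $m-1$ of the sets $R_l$, and the indices outside $N$ have vanishing proportion. Hence $\|u_n-h\|_n\to\|f-h\|_\mu$ for all $h\in\mathcal C_0$. By (2.2), $u_n\to f$ in $TL^2$, which proves precompactness.

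If $u_n\to u$, then $f=u$, and (7.13) gives $\liminf\mathcal E_n^N(u_n)\ge(1-1/m)\,\mathcal E(u)$. Let $m\to\infty$. $\square$

### 7.4 Results required to prove Theorems 4 and 6

**Lemma 14.** *Assume B(ii), and let $\delta$, $\eta$, $T$, $\hat T$ and $\bar h$ be as in the proof of Theorem 4.*

*(a) With probability tending to one, $\|\hat T\hat T^*-TT^*\|\le2\eta$.*

*(b) With probability tending to one, $|D_i/(nq(X_i))-1|\le2\eta$ for all $i$.*

*(c) For bounded measurable $h$, both $\|\hat T\bar h-T\bar h\|$ and $\|\bar h\|_n^2-\|\bar h\|_\mu^2$ are $O_{\mathbb P}(n^{-1/3})$.*

*Proof.* Let $G=\{q\ge e^{\delta\Lambda}/n\}$ and $B=ne^{-\delta\Lambda}$. By Proposition 7(c),
$$n\mu(G^c)\le e^{\delta\Lambda}\int_{G^c}q^{-1}d\mu\le e^{-\delta\Lambda}.$$
So all observations lie in $G$ with probability tending to one.

For (a), put $A_i=\mathbb I_G(X_i)\,\psi(X_i)\otimes\psi(X_i)/q(X_i)$. When all observations lie in $G$, the average of the $A_i$ is $\hat T\hat T^*$. We have $\|A_i\|\le B$ and $\mathbb EA_1\preceq TT^*\preceq I$. Proposition 7(c) gives
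$$\operatorname{tr}\mathbb EA_1\le n,\qquad\|TT^*-\mathbb EA_1\|\le e^{-2\delta\Lambda}\le\eta .$$
The bound in Lemma 9 is at most $14(1+n)\exp(-e^{\delta\Lambda/2}/3)$, which tends to zero by (7.1). This proves (a).

For (b), condition on $X_i\in G$. The variables $K_{ij}/q(X_i)$, $j\ne i$, have mean one and are bounded by $B$. Lemma 9 and a union bound show that, with probability tending to one, their averages are within $\eta$ of one for all $i$. The diagonal term contributes at most $e^{-\delta\Lambda}=o(\eta)$, and $1/n=o(\eta)$. This proves (b).

For (c), (3.1) and Jensen's inequality give $Z\ge b^{-2}e^{-\Psi}=n^{-o(1)}$. The two quantities are the centered sample means of $Z^{-1/2}h\psi$ and $Z^{-1}h^2q$. Since $\|\psi\|=1$ and $q\le1$, their second moments are at most $\|h\|_\infty^2/(nZ)$ and $\|h\|_\infty^4/(nZ)$. Chebyshev's inequality proves (c). $\square$
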